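\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Traces of Hecke operators in the transition range\\ and large discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix any level $N$ and a prime $p\nmid N$. We show that the discrepancy between the Plancherel measure and the eigenvalues of $\cT_p$ on newforms of weight $k$ is $\gg k^{-1/3}(\log k)^{-1}$ for almost every $k$ in an explicit sequence of intervals. Jung and Sardari had obtained $k^{-1/3}(\log k)^{-2}$, for square-free $N$ and along some sequence of weights. For each $\frac13\le\sigma\le\frac12$ we find $\gg K^{4\sigma-1}$ weights $k\le K$ with discrepancy $\gg k^{-\sigma}(\log k)^{-1}$, and we prove a lower bound with exponent $\frac12$ on a set of weights of density one. The main tool is a mean square formula for the trace of $\cT_n$. It establishes an asymptotic formula conjectured by Jung and Sardari for all weights in the transition range outside a set that is smaller by a power.
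\end{abstract}

\section{Introduction}
This paper is about lower bounds for the error term in the equidistribution of Hecke eigenvalues, when the level is fixed and the weight grows. We first recall the setting and the known bounds, and then state our results.

Fix an integer $N\ge1$ and a prime $p\nmid N$. Throughout, $k\geq 4$ is even. Let $S_k(N)^*$ be the span of the set $B_{k,N}^*$ of newforms of weight $k$ on $\Gamma_0(N)$. For $(n,N)=1$, let $\lambda_f(n)$ be the eigenvalue of the normalized Hecke operator $\cT_n$, and let $\Tr\cT_n(k,N)^*=\sum_{f\in B_{k,N}^*}\lambda_f(n)$. By Deligne's theorem $\lambda_f(p)\in[-2,2]$. Serre \cite{Se} (see also \cite{CDF}) showed that, as $k\to\infty$,
\[
\mu_{k,N}^*:=\frac1{\dim S_k(N)^*}\sum_{f\in B_{k,N}^*}\delta_{\lambda_f(p)}\ \longrightarrow\ \mu_p:=\frac{p+1}{\pi}\frac{(1-x^2/4)^{1/2}}{(p^{1/2}+p^{-1/2})^2-x^2}\,dx .
\]

\subsection{Quantitative rate of convergence}
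We measure the rate by the discrepancy
\[
D(\mu_{k,N}^*,\mu_p)=\sup_I|\mu_{k,N}^*(I)-\mu_p(I)|,
\]
where $I$ runs over closed intervals. The best known upper bound is $O(1/\log k)$ \cite{GJS,MS}. For $N=2$, Gamburd, Jakobson and Sarnak \cite{GJS} obtained the lower bound $k^{-1/2}(\log k)^{-2}$ along a sequence of weights. Jung and Sardari \cite[Theorem 1.1]{JS} proved, for square-free $N$, that some sequence $k_n\to\infty$ satisfies
\begin{equation}\label{JS}
D(\mu_{k_n,N}^*,\mu_p)\gg \frac1{k_n^{1/3}(\log k_n)^2}.
\end{equation}
They expect the discrepancy to be $O(k^{-1/2+\epsilon})$ on a set of weights of density one. They also proved the analogue of \eqref{JS} with harmonic weights, and that analogue was extended to levels not divisible by $8$ in \cite{Das} and to Hilbert modular forms in \cite{BDS}. We know of no improvement of \eqref{JS} itself.

\subsection{Main results}
Implied constants may depend on $N$, $p$, $\epsilon$ and any parameter declared fixed. The small number $\epsilon>0$ may change from line to line.

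\subsubsection{Large discrepancy for $\mu_{k,N}^*$}
Our main theorem gains a factor $\log k$ over \eqref{JS}, holds for every level, and applies to almost every weight in an explicit range.

\begin{theorem}\label{main}
Let $N\ge1$ be any integer. There is an integer $c=c(N)\ge1$, equal to $1$ if $N$ is square-free, with the following property. Put $K_j=4\pi p^j/c$. As $j\to\infty$, we have
\[
D(\mu_{k,N}^*,\mu_p)\gg\frac1{k^{1/3}\log k}
\]
for all but $O(K_j^{7/24+\epsilon})$ of the weights with $|k-K_j|\le K_j^{1/3}$.
\end{theorem}

The next theorem covers all exponents between those of \cite{JS} and \cite{GJS}.

\begin{theorem}\label{range}
Let $N\ge1$ be any integer.
\begin{enumerate}
\item[(i)] Fix $\frac13\le\sigma\le\frac12$. There is $\delta>0$ such that, for all large $K$,
\[
\#\Big\{k\le K:\ D(\mu_{k,N}^*,\mu_p)\ge\frac{\delta}{k^{\sigma}\log k}\Big\}\gg K^{4\sigma-1}.
\]
\item[(ii)] If $\xi(k)\to0$, then $D(\mu_{k,N}^*,\mu_p)\ge \xi(k)k^{-1/2}(\log k)^{-1}$ on a set of even weights of density one.
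\end{enumerate}
\end{theorem}

By (ii), the exponent in the expected bound $O(k^{-1/2+\epsilon})$ cannot be improved on any set of positive density.

We believe that $k^{-1/3}(\log k)^{-1}$ is the true maximal order of the discrepancy. We do not prove this, but we do prove the matching bound for the low frequencies. Write $x=2\cos\theta$ and
\[
C_m(k)=\int 2\cos(m\theta)\,d(\mu_{k,N}^*-\mu_p).
\]

\begin{theorem}\label{upper}
Fix $A>0$ and let $K$ be large. For all but $O(K^{7/24+\epsilon})$ of the weights with $|k-K|\le K^{1/3}$,
\[
\sum_{1<p^m\le AK^2}\frac{|C_m(k)|}{m}\ll\frac1{k^{1/3}\log k}.
\]
\end{theorem}

\begin{remark}
This is the part of the Erd\H{o}s--Tur\'an sum that involves the operators $\cT_n$ with $n\le AK^2$. For $K=K_j$ and $A\ge c^2$, the proof of Theorem~\ref{main} gives the reverse inequality. So for these frequencies and weights, the exponents of $k$ and of $\log k$ are both exact.
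\end{remark}

\subsubsection{The trace for individual weights}
Let $\nu(M)=[SL_2(\mathbb Z):\Gamma_0(M)]$ and $\sigma_s(n)=\sum_{d|n}d^s$. Let $\alpha=\mu*\mu$, where $\mu$ is the M\"obius function, and let $\nu^*=\alpha*\nu$, which is positive. Put
\[
b_N(c)=\frac{c}{\varphi(c)}\sum_{M|N}\frac{\alpha(N/M)\nu(M)}{\nu([M,c])}.
\]
Then $b_N(1)=\mu(N)$, and $b_N(c)=c\nu^*(N)/(\varphi(c)\nu(c))>0$ if $N|c$. We write $S(m,n;c)$ for the Kloosterman sum.

\begin{theorem}\label{trace}
Fix $N\geq1$ and coprime integers $a,c\ge1$. Let $(n,cN)=1$, $K=4\pi a\sqrt n/c$ and $K^{1/3}\le H\le K/2$. Then
\begin{multline*}
\sum_{|k-K|\le H}\Big|\Tr\cT_n(k,N)^*-i^k\frac{k-1}{\pi}\,\frac{\sigma_1(n)}{n}\,\frac{b_N(c)S(a^2,n;c)}{a}J_{k-1}(K)\Big|^2\\
\ll K^\epsilon\big(K^{13/8}+K^{4/3}H^{2/3}\big).
\end{multline*}
\end{theorem}

Taking $a=c=1$ and $H=K^{1/3}$, and using \eqref{B3} below, we obtain the following.

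\begin{corollary}\label{cor}
Let $N$ be square-free, $(n,N)=1$ and $K=4\pi\sqrt n$. For all but $O(K^{7/24+3\epsilon})$ of the weights with $|k-K|\le K^{1/3}$,
\[
\Tr\cT_n(k,N)^*=(-1)^{k/2}\frac{\mu(N)k}{\pi}\frac{\sigma_1(n)}{n}J_{k-1}(4\pi\sqrt n)\big(1+O(K^{-\epsilon})\big).
\]
\end{corollary}

\begin{remark}
Jung and Sardari proved this formula for a smooth average over $K^\delta$ weights, $\frac15<\delta<\frac13$ \cite[Theorem 1.2]{JS}. (Their $\sigma(n)$ should be read there as $\sigma_1(n)$.) They conjectured it for each $k=K+o(K^{1/3})$. We are not able to remove the exceptional set, so the conjecture for every single weight remains open.
\end{remark}

The argument of \cite{JS} removes the harmonic weights from the Petersson formula. We start instead from the Eichler--Selberg formula. In Section~\ref{ES} we expand its class numbers into periodic functions of moduli $q=1,2,\dots$, following Zagier \cite{Za}, Bykovski\u{\i} \cite{By}, and Soundararajan and Young \cite{SY}. In Section~\ref{avg} we treat three ranges of $q$. Small moduli give the main term by Poisson summation; compare \cite{Al} and \cite{BBLL}. Large moduli are handled by Heath-Brown's fourth moment bound; see \cite{AR} for a related use. In the middle range we lengthen the average over $k$ to $(Kq)^{1/3}$ weights, as in classical proofs of Weyl-type bounds, and apply Weil's bound. This step brings the error below $K^{5/3}$, which is the sum of the squares of the main terms over the transition range. The results on the discrepancy are deduced in Section~\ref{disc}.

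\section{The Eichler--Selberg trace formula}\label{ES}

\subsection{Preliminary}
The letter $\ell$ denotes a prime, $\tau$ is the divisor function, and $e(x)=e^{2\pi ix}$. For a periodic function $v$ on $\mathbb Z$ we write $\langle v\rangle$ for its mean, and $\hat v(\beta)=\langle v(t)e(\beta t)\rangle$ for $\beta\in\mathbb Q$. If $q$ is a period of $v$, then $\hat v$ is supported on $q^{-1}\mathbb Z$ and $v(t)=\sum_{\beta\bmod1}\hat v(\beta)e(-\beta t)$.

\subsubsection{$J$-Bessel function}
Let $\psi_x(\kappa)=\sqrt{x^2-\kappa^2}-\kappa\arccos(\kappa/x)$, so that $\psi_x'(\kappa)=-\arccos(\kappa/x)$. For large $\kappa$ we have the standard estimates \cite[\S\S10.14, 10.19, 10.20]{DLMF}
\begin{align}
J_\kappa(x)&\ll(x+\kappa)^{-1/4}(|x-\kappa|+\kappa^{1/3})^{-1/4}&&(x>0),\label{B1}\\
|J_\kappa(\kappa y)|&\le(ye^{1-y})^\kappa&&(0<y\le1),\label{B2}\\
J_\kappa(x)&\asymp\kappa^{-1/3}&&(|x-\kappa|\le\tfrac32\kappa^{1/3}),\label{B3}
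\end{align}
and, for $x\ge\kappa+\kappa^{1/3}$,
\begin{equation}\label{B4}
J_\kappa(x)=\frac{\sqrt{2/\pi}}{(x^2-\kappa^2)^{1/4}}\Big(\cos\big(\psi_x(\kappa)-\tfrac\pi4\big)+O\Big(\frac{x^2}{(x^2-\kappa^2)^{3/2}}\Big)\Big).
\end{equation}

\subsubsection{Kloosterman sum}
Das \cite{Das} reached levels that are not square-free through the non-vanishing of a Kloosterman sum of modulus $N$. We allow a larger modulus, which removes his restriction $8\nmid N$.

\begin{lemma}\label{kl}
There is a multiple $c$ of $N$, with the same prime factors as $N$, such that $S(b,b;c)\ne0$ for all $b$ coprime to $c$.
\end{lemma}
\begin{proof}
For a given modulus these sums are Galois conjugate. By twisted multiplicativity it therefore suffices to show, for each $\ell$, that for infinitely many $h$ some $S(b,b;\ell^h)$ with $\ell\nmid b$ is non-zero. Counting the solutions of $x+\bar x\equiv2\pmod{\ell^i}$ with additive characters gives
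\[
\ell^{\lfloor i/2\rfloor}=\Big(1-\frac1\ell\Big)\sum_{h=0}^i\ \sum_{b\in(\mathbb Z/\ell^h)^\times}\frac{S(b,b;\ell^h)}{\varphi(\ell^h)}e\Big(\frac{-2b}{\ell^h}\Big),
\]
and the left side is unbounded in $i$.
\end{proof}

\subsubsection{Exponential sums and mean values}
We use three known results.
\begin{itemize}
\item The large sieve \cite[\S7.3]{IK}: if the $x_r$ are $\delta$-spaced modulo $1$ and $I$ is an interval of length $L\geq1$, then $\sum_{m\in I}|\sum_rb_re(mx_r)|^2\ll(L+\delta^{-1})\sum_r|b_r|^2$.
\item Weil's bound \cite{We}: if $\ell$ is odd and $f\in\mathbb F_\ell[t]$ is monic, of degree at most $4$ and not a square, then $|\sum_{t\bmod\ell}(\frac{f(t)}{\ell})e(ht/\ell)|\le4\sqrt\ell$ for all $h$.
\item Heath-Brown's bound \cite[Theorem 2]{HB}: summing over real primitive characters of conductor at most $Y$,
\begin{equation}\label{HB}
\sum_\chi|L(\tfrac12+iy,\chi)|^4\ll(Y(1+|y|))^{1+\epsilon}.
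\end{equation}
\end{itemize}
We also need van der Corput's estimate with periodic coefficients.

\begin{lemma}\label{vdc}
Let $v$ have period $q$, and let $g$ be a smooth real function with $g''\asymp\Lambda>0$ on an interval $I$ of length at most $Y$. Then
\[
\sum_{t\in I}v(t)e(g(t))\ll\|\hat v\|_\infty\big(qY\Lambda^{1/2}+\Lambda^{-1/2}+q\log(2q+Y\Lambda)\big).
\]
\end{lemma}
\begin{proof}
Expand $v$ into $q$ exponentials and apply the truncated Poisson formula \cite[Lemma 4.7]{Ti} to each. The sum is at most $\|\hat v\|_\infty$ times
\[
\sum_\beta\Big|\int_Ie(g(y)-\beta y)\,dy\Big|+O(q\log(2+Y\Lambda)),
\]
where $\beta\in q^{-1}\mathbb Z$ lies within distance $1$ of $g'(I)$. There are $O(qY\Lambda+1)$ values of $\beta$ within $1/q$ of $g'(I)$. Each contributes $O(\Lambda^{-1/2})$ by the second derivative test. The others contribute $O(\sum_{h\le q}q/h)$ by the first derivative test.
\end{proof}

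\subsection{The elliptic terms}
Let $(n,N)=1$. From now on
\[
\kappa=k-1,\qquad X=2\sqrt n,\qquad \vartheta_t=\arccos(t/X),\qquad \Delta=t^2-4n.
\]
With $\delta(n,\square)$ the indicator of the squares, define
\[
E_n(k)=\Tr\cT_n(k,N)^*-\frac{\kappa\nu^*(N)}{12}\frac{\delta(n,\square)}{\sqrt n},\qquad
\cS_k[b]=-\frac1\pi\sum_{|t|<X}b(t)\sin(\kappa\vartheta_t).
\]
Let $\rho_\gamma(t)$ be the number of roots of $x^2-tx+n$ modulo $\gamma$, and let
\[
w(\gamma)=\sum_{M|(N,\gamma)}\alpha(N/M)\nu(M).
\]
The function $w$ is bounded, and it is a product of functions of the valuations $v_\ell(\gamma)$, $\ell|N$. We define $\Phi$ and $u_q$ by
\[
\Phi(s,t)=\frac{\zeta(2s)}{\zeta(s)}\sum_{\gamma\ge1}\frac{w(\gamma)\rho_\gamma(t)}{\gamma^s}=\sum_{q\ge1}\frac{u_q(t)}{q^s}.
\]
Thus $u_q=\sum_{\gamma|q}(-1)^{\Omega(q/\gamma)}w(\gamma)\rho_\gamma$ is real, even and of period $q$. An integer $h$ has at most $2^{\omega(m)+1}(m,h)^{1/2}$ square roots modulo $m$. Hence
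\begin{equation}\label{triv}
\rho_\gamma(t)\ll2^{\omega(\gamma)}(\gamma,\Delta)^{1/2},\qquad u_q(t)\ll q^\epsilon(q,\Delta)^{1/2}.
\end{equation}

Let $|t|<X$, and let $\chi_t$ be the character of $\mathbb Q(\sqrt\Delta)$. The series $\Phi(s,t)$ has an Euler product. For $\ell\nmid2N\Delta$ we have $\rho_{\ell^i}(t)=1+\chi_t(\ell)$ for $i\geq1$, so the Euler factor is that of $L(s,\chi_t)$. By \eqref{triv}, the other factors are holomorphic for $\Re s>0$ and are $O(v_\ell(\Delta)+1)$ for $\Re s\ge\frac12$. Therefore $\Phi(s,t)$ is holomorphic for $\Re s>0$, and
\begin{equation}\label{PhiL}
\Phi(s,t)\ll n^\epsilon|L(s,\chi_t)|\qquad(\Re s\ge\tfrac12).
\end{equation}

\begin{lemma}\label{es}
We have $E_n(k)=\cS_k[\Phi(1,\cdot)]+O(n^\epsilon)$.
\end{lemma}
\begin{proof}
For $M|N$, let $\Gamma=\Gamma_0(M)/\{\pm1\}$ act by conjugation on the set $\mathcal M$ of integral matrices of trace $t$ and determinant $n$ whose lower left entry $\gamma$ is a positive multiple of $M$. Let $h_M(t)=\sum_{[g]}|\Gamma_g|^{-1}$, the sum being over orbits. The Eichler--Selberg formula \cite[Theorems 2 and 3]{Po} says that the trace of $\cT_n$ on the full cuspidal space of level $M$ is
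\[
\frac{\kappa\nu(M)}{12}\frac{\delta(n,\square)}{\sqrt n}-\sum_{|t|<X}\frac{h_M(t)}{\sqrt{|\Delta|}}\sin(\kappa\vartheta_t)+O(\tau(n)).
\]
The fixed point $z_g$ of $g\in\mathcal M$ has imaginary part $\sqrt{|\Delta|}/(2\gamma)$. Modulo the translations $\Gamma_\infty$, there are $\rho_\gamma(t)$ elements with a given $\gamma$. So the Eisenstein series $\mathcal E(z,s)$ of $\Gamma$ at $\infty$ satisfies
\[
\sum_{[g]}\frac{\mathcal E(z_g,s)}{|\Gamma_g|}=\Big(\frac{\sqrt{|\Delta|}}2\Big)^s\sum_{M|\gamma}\frac{\rho_\gamma(t)}{\gamma^s}.
\]
The residue of $\mathcal E(z,s)$ at $s=1$ is $3/(\pi\nu(M))$. It follows that
\[
\frac{\pi h_M(t)}{\sqrt{|\Delta|}}=\zeta(2)\nu(M)\operatorname*{Res}_{s=1}\sum_{M|\gamma}\frac{\rho_\gamma(t)}{\gamma^s}.
\]
By Atkin--Lehner theory, the trace on $S_k(N)^*$ is obtained by summing over $M|N$ with weights $\alpha(N/M)$.
\end{proof}

In particular $\dim S_k(N)^*=\kappa\nu^*(N)/12+O(1)$.

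\subsection{Arithmetic sums}
We always factor $q=q_0q_1$, where $q_0$ is the product of the primes $\ell\nmid2nN$ that divide $q$ exactly once. For such primes $\rho_\ell(t)-1=(\frac\Delta\ell)$, so
\begin{equation}\label{fact}
u_q(t)=\Big(\frac{t^2-4n}{q_0}\Big)u_{q_1}(t).
\end{equation}
We write $Z$ for a quantity that is $O(n^\epsilon)$ in general and $O(1)$ when $n$ is a power of $p$. Each $q_1$ is a divisor of $(2nN)^\infty$ times a square-full number coprime to $2nN$. Hence
\begin{equation}\label{q1}
\sum_{q_1}(q_1,n)^{1/2}q_1^{-1/2-\epsilon}\ll\prod_{\ell|2nN}(1-\ell^{-\epsilon})^{-1}\ll Z.
\end{equation}

\begin{lemma}\label{local}
Let $h\ge1$ and $v_h(t)=u_q(t)u_q(t+h)$. Then
\[
\langle u_q^2\rangle\ll q^\epsilon(q_1,n)^{1/2},\qquad \|\hat u_q\|_\infty\ll\frac{q^\epsilon}{q_0^{1/2}},\qquad
\|\hat v_h\|_\infty\ll q^\epsilon\frac{(q_1,n)^{1/2}(q_0,h)^{1/2}}{q_0^{1/2}}.
\]
Consequently, for $R\ge1$,
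\begin{equation}\label{sums}
\sum_{q\le R}\|\hat u_q\|_\infty\ll ZR^{1/2+\epsilon},\qquad\sum_{q>R}\frac{\|\hat u_q\|_\infty}{q}\ll ZR^{-1/2+\epsilon}.
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{triv} and \eqref{fact}, because
\[
\langle(q_1,\Delta)\rangle\le\sum_{d|q_1}\#\{t\bmod d:t^2\equiv4n\}\ll q^\epsilon(q_1,n)^{1/2}.
\]
Next, $\rho_\gamma(t)$ counts the pairs $(x,y)$ modulo $\gamma$ with $xy\equiv n$ and $x+y\equiv t$. Sorting them by $d=(x,\gamma)$ gives
\begin{equation}\label{rhomean}
\langle\rho_\gamma\rangle=\sum_{d|(n,\gamma)}\frac{\varphi(\gamma/d)}{\gamma/d}.
\end{equation}
So $\langle|u_{q_1}|\rangle\ll q^\epsilon$.

By \eqref{fact} and the Chinese remainder theorem, a Fourier coefficient of $u_q$ or of $v_h$ is a product of a coefficient modulo $q_1$ and coefficients modulo the primes $\ell|q_0$. We bound the factor modulo $q_1$ by $\langle|u_{q_1}|\rangle$ or $\langle u_{q_1}^2\rangle$, respectively. Modulo $\ell|q_0$, the polynomial $t^2-4n$ has distinct roots, and $(t^2-4n)((t+h)^2-4n)$ is a square only if $\ell|h$. Weil's bound now gives the second and third estimates. Finally \eqref{sums} follows on summing over $q_0$ and using \eqref{q1}.
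\end{proof}

\begin{lemma}\label{coef}
If $(a,c)=(n,cN)=1$, then
\[
\sum_{q\ge1}\frac{\hat u_q(a/c)}q=\frac{\sigma_1(n)}n\,\frac{b_N(c)S(a^2,n;c)}{c}.
\]
\end{lemma}
\begin{proof}
We have $\hat\rho_\gamma(a/c)=0$ unless $c|\gamma$. Suppose $c|\gamma$. The units $r$ modulo $\gamma$ act on the solutions of $xy\equiv n\pmod\gamma$ by $(x,y)\mapsto(rx,\bar ry)$, and the induced action on the solutions modulo $c$ is transitive. Hence
\[
\hat\rho_\gamma(a/c)=\langle\rho_\gamma\rangle\,\frac{S(a^2,n;c)}{\varphi(c)}.
\]
Let $L=[M,c]$, which is coprime to $n$. By \eqref{rhomean},
\[
\sum_{L|\gamma}\frac{\langle\rho_\gamma\rangle}{\gamma^s}=\sigma_{-s}(n)\sum_{L|\gamma}\frac{\varphi(\gamma)}{\gamma^{1+s}},
\]
and this has residue $\sigma_{-1}(n)/(\zeta(2)\nu(L))$ at $s=1$. Now let $s\to1^+$ in
\[
\sum_q\frac{\hat u_q(a/c)}{q^s}=\frac{\zeta(2s)}{\zeta(s)}\sum_\gamma\frac{w(\gamma)\hat\rho_\gamma(a/c)}{\gamma^s}.
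\]
The left side converges absolutely for $\Re s>\frac12$ by \eqref{sums}.
\end{proof}

\begin{lemma}\label{tail}
Let $Q,R\ge1$ and $|\xi_q|\le1$. Then
\begin{align}
\sum_{|t|<X}\Big|\Phi(1,t)-\sum_{q\ge1}\frac{u_q(t)}qe^{-q/Q}\Big|^2&\ll\frac{X^{3/2+\epsilon}}Q,\label{tail1}\\
\sum_{|t|<X}\Big|\sum_{R<q\le2R}\xi_q\frac{u_q(t)}q\Big|^2&\ll ZR^\epsilon\Big(\frac XR+R\Big).\label{tail2}
\end{align}
\end{lemma}
\begin{proof}
The smoothed sum in \eqref{tail1} equals $\frac1{2\pi i}\int_{(1)}\Phi(1+s,t)\Gamma(s)Q^sds$. Move the contour to $\Re s=-\frac12$. By \eqref{PhiL} and the Cauchy--Schwarz inequality, the left side of \eqref{tail1} is
\[
\ll\frac{X^\epsilon}Q\int_{\mathbb R}e^{-|y|}X^{1/2}\Big(\sum_{|t|<X}|L(\tfrac12+iy,\chi_t)|^4\Big)^{1/2}dy.
\]
The conductor of $\chi_t$ is at most $X^2$. Each character occurs at most $6\tau(n)$ times, since $(t+\sqrt\Delta)/2$ is an integer of norm $n$ in the corresponding imaginary quadratic field. So \eqref{HB} gives \eqref{tail1}.

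Let $F(t)$ be the inner sum in \eqref{tail2}. Its frequencies have denominators at most $2R$, so the large sieve bounds the left side by $O((X+R^2)\langle|F|^2\rangle)$. For $\ell\nmid2n$ the mean of $(\frac\Delta\ell)$ is $-1/\ell$. Thus, for fixed $q_1$, the mean square of $\sum_{q_0}\xi_{q_0q_1}q_0^{-1}(\frac{\Delta}{q_0})$ is at most
\[
\sum_{R/q_1<q_0,q_0'\le2R/q_1}\frac{(q_0,q_0')^2}{(q_0q_0')^2}\ll\frac{q_1}R.
\]
This sum over $q_0$ has a period coprime to $q_1$. By the triangle inequality, Lemma~\ref{local} and \eqref{q1},
\[
\langle|F|^2\rangle^{1/2}\ll\sum_{q_1\le2R}\frac{\langle u_{q_1}^2\rangle^{1/2}}{q_1}\Big(\frac{q_1}R\Big)^{1/2}\ll ZR^{-1/2+\epsilon}.\qedhere
\]
\end{proof}

\section{Averaging over the weight}\label{avg}
In this section $K$ is large, $\sqrt n\ll K$ and $K^{1/3}\le H\le K/2$. We write $\|F\|^2=\sum_{|k-K|\le H}|F(k)|^2$. Consecutive angles $\vartheta_t$ differ by at least $1/X$, so the large sieve gives
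\begin{equation}\label{ls}
\sum_{k\le2K}|\cS_k[b]|^2\ll K\sum_{|t|<X}|b(t)|^2.
\end{equation}

\subsection{A single modulus}
\begin{lemma}\label{poisson}
We have
\[
\cS_k[u_q]=\frac{i^k\kappa}{\pi}\sum_{\beta\in q^{-1}\mathbb Z,\ \beta>0}\hat u_q(\beta)\frac{J_\kappa(4\pi\sqrt n\,\beta)}{\beta}.
\]
\end{lemma}
\begin{proof}
Recall that $\int_0^\pi e^{ix\cos\theta}\cos(m\theta)\,d\theta=\pi i^mJ_m(x)$ and that $J_{\kappa-1}(x)+J_{\kappa+1}(x)=2\kappa J_\kappa(x)/x$. These give
\[
\int_{-X}^X\sin(\kappa\vartheta_y)e(\beta y)\,dy=-\frac{i^k\kappa}{2}\frac{J_\kappa(2\pi X\beta)}\beta.
\]
The right side is even in $\beta$, vanishes at $0$, and decays like $|\beta|^{-3/2}$. The function $\sin(\kappa\vartheta_y)$, extended by zero, is continuous. Expand $u_q$ into exponentials and apply Poisson summation.
\end{proof}

\begin{lemma}\label{mid}
If $q\le K$ and $H\le G\le K$, then
\[
\|\cS_k[u_q]\|^2\ll K^\epsilon q_1^{1/2}(q_1,n)^{1/2}\Big(GK+K^{3/2}\Big(\frac qG\Big)^{1/2}+K^{3/2}\Big(\frac Gq\Big)^{1/2}\Big).
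\]
\end{lemma}
\begin{proof}
By \eqref{triv}, the terms with $t=0$ or $X-|t|\le1$ contribute $O(Gq^{1+\epsilon})$. The summand is even in $t$ and $u_q$ is real. So it is enough to treat the $O(\log K)$ sums
\[
\sum_{t\in I}u_q(t)e^{i\kappa\vartheta_t},\qquad I=\{y>0:Y<X-y\le2Y\},
\]
where $1\le Y<X$ is a power of $2$.

Fix an even Schwartz function $W\ge0$ with $W\ge1$ on $[-2,2]$, whose Fourier transform $\widetilde W$ is supported in $[-\frac12,\frac12]$. We insert the weight $W((\kappa-K)/G)$, extend the sum to all $\kappa\in\mathbb Z$, and apply Poisson summation. Since $|\vartheta_t-\vartheta_{t'}|\le\pi/2$ on $I$, only the zero frequency survives. The squared norm is therefore at most
\begin{equation}\label{open}
G\sum_{t,t'\in I}u_q(t)u_q(t')e^{iK(\vartheta_t-\vartheta_{t'})}\,\widetilde W\Big(\frac{G(\vartheta_t-\vartheta_{t'})}{2\pi}\Big).
\end{equation}
By Lemma~\ref{local}, the diagonal is $O(GK^{1+\epsilon}(q_1,n)^{1/2})$.

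By symmetry it remains to consider $t'=t+h$ with $h\ge1$. Put
\[
g_h(t)=\frac{\vartheta_t-\vartheta_{t+h}}{2\pi}=\frac1{2\pi}\int_t^{t+h}\frac{dy}{(X^2-y^2)^{1/2}}.
\]
The second derivative of the integrand is $(X^2+2y^2)(X^2-y^2)^{-5/2}$. So, for $t,t+h\in I$, the function $g_h$ is increasing and
\[
g_h(t)\asymp\frac h{(XY)^{1/2}},\qquad Kg_h''(t)\asymp\Lambda_h:=\frac{hK}{X^{1/2}Y^{5/2}}.
\]
Only $h\le h_0$ contribute to \eqref{open}, where $h_0\asymp(XY)^{1/2}/G$. Since $g_h$ is monotone, the factor $\widetilde W(Gg_h(t))$ has variation $O(1)$, and we remove it by partial summation. Lemmas~\ref{vdc} and~\ref{local} then bound the off-diagonal terms by
\[
K^\epsilon\frac{q_1^{1/2}(q_1,n)^{1/2}}{q^{1/2}}\,G\sum_{h\le h_0}(q_0,h)^{1/2}\big(qY\Lambda_h^{1/2}+\Lambda_h^{-1/2}+q\big).
\]
We have $\sum_{h\le h_0}(q_0,h)^{1/2}h^r\ll\tau(q)h_0^{1+r}$ for $r=0,\pm\frac12$. Also $Gh_0\ll K$ and $\Lambda_{h_0}\asymp K/(GY^2)$. Thus the last display is
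\[
\ll K^{1+\epsilon}q_1^{1/2}(q_1,n)^{1/2}\Big(\Big(\frac{qK}G\Big)^{1/2}+Y\Big(\frac G{qK}\Big)^{1/2}+q^{1/2}\Big).
\]
Since $Y\ll K$ and $G\le K$, the lemma follows.
\end{proof}

\subsection{Truncation}
\begin{lemma}\label{trunc}
Let $R=(K/H)^{1/3}$. Then
\[
\Big\|E_n(k)-\sum_{q\le R}\frac{\cS_k[u_q]}q\Big\|^2\ll K^\epsilon\big(K^{13/8}+K^{4/3}H^{2/3}\big).
\]
\end{lemma}
\begin{proof}
Take $Q=K^{7/8}$. By Lemma~\ref{es}, \eqref{tail1} and \eqref{ls},
\[
\Big\|E_n(k)-\sum_{q\ge1}\frac{\cS_k[u_q]}qe^{-q/Q}\Big\|^2\ll\frac{K^{5/2+\epsilon}}Q=K^{13/8+\epsilon}.
\]
The terms with $q>QK^\epsilon$ are negligible. Since $R\le K^{2/9}$, \eqref{triv} gives $\sum_{q\le R}(1-e^{-q/Q})|u_q(t)|/q\ll K^{-1/2}$. So by \eqref{ls} we may drop the factor $e^{-q/Q}$ for $q\le R$, at a cost of $O(K)$.

For $R<q\le QK^\epsilon$ we apply Lemma~\ref{mid} with $G=\max(H,(Kq)^{1/3})$. The bracket in that lemma is then
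\begin{align*}
&\ll HK+K^{4/3}q^{1/3}+K^{3/2}H^{1/2}q^{-1/2}+K^{5/3}q^{-1/3}\\
&\ll HK+K^{13/8+\epsilon}+K^{4/3}H^{2/3}+K^{14/9}H^{1/9}.
\end{align*}
Here $HK\le K^{4/3}H^{2/3}$ and $K^{14/9}H^{1/9}\le(K^{13/8})^{5/6}(K^{4/3}H^{2/3})^{1/6}$. We conclude by the triangle inequality, since $\sum_{q\le K}q^{-1}q_1^{1/4}(q_1,n)^{1/4}\ll K^\epsilon$ by \eqref{q1}.
\end{proof}

\subsection{Proof of Theorem~\ref{trace}}
\begin{proof}
Here $\sqrt n\asymp K$, so the trace equals $E_n(k)+O(1)$. Put $\beta_0=a/c$, so that $4\pi\sqrt n\,\beta=K\beta/\beta_0$. Insert Lemma~\ref{poisson} into Lemma~\ref{trunc}. By \eqref{B1},
\begin{equation}\label{Jnorm}
\|\kappa J_\kappa(x)\|^2\ll K^2H(x+K)^{-1/2}(|x-K|+H)^{-1/2}.
\end{equation}

First consider the terms with $\beta\ne\beta_0$. They satisfy $|\beta-\beta_0|\ge1/(cq)$. By \eqref{Jnorm} and \eqref{sums}, their total norm is
\[
\ll(HK)^{1/2}\sum_{q\le R}\frac{\|\hat u_q\|_\infty}q\sum_{\substack{\beta\in q^{-1}\mathbb Z\\0<\beta\ne\beta_0}}\frac1{\beta|\beta^2-\beta_0^2|^{1/4}}\ll K^\epsilon(HKR)^{1/2},
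\]
because the inner sum is $O(q\log2q)$. This is acceptable, as $HKR=K^{4/3}H^{2/3}$.

In the terms with $\beta=\beta_0$ we extend the sum to all $q\geq1$. By \eqref{sums} and \eqref{Jnorm}, the squared norm of the error is
\[
\ll K^{3/2+\epsilon}H^{1/2}R^{-1}=K^{7/6+\epsilon}H^{5/6}\le K^{4/3+\epsilon}H^{2/3}.
\]
By Lemma~\ref{coef}, the completed sum is the stated main term.
\end{proof}

\section{Large discrepancy}\label{disc}
We have $\lambda_f(p^m)=U_m(\lambda_f(p)/2)$, where $U_m(\cos\theta)=\sin((m+1)\theta)/\sin\theta$. Moreover $\int U_m(x/2)\,d\mu_p=p^{-m/2}\delta(p^m,\square)$ \cite{Se}. As in \cite{MS}, we use the identity $2\cos m\theta=U_m(\cos\theta)-U_{m-2}(\cos\theta)$. It gives
\begin{equation}\label{Cm}
C_m(k)=\frac{E_{p^m}(k)-E_{p^{m-2}}(k)+O(1)}{\dim S_k(N)^*}\qquad(m\ge1),
\end{equation}
where $E_{1/p}=0$. Integration by parts in $\theta$ gives $|C_m(k)|\le4mD(\mu_{k,N}^*,\mu_p)$.

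Take $c=1$ if $N$ is square-free, and otherwise take $c$ from Lemma~\ref{kl}. In both cases $p\nmid c$ and $b_N(c)\ne0$. Let $K=K_j=4\pi p^j/c$ and $\Sigma_j(k)=E_{p^{2j}}(k)-E_{p^{2j-2}}(k)$. For $k\asymp K$ we obtain
\begin{equation}\label{DS}
|\Sigma_j(k)|\ll1+D(\mu_{k,N}^*,\mu_p)\,K\log K.
\end{equation}
Apply Theorem~\ref{trace} with $(n,a)=(p^{2j},1)$ and with $(n,a)=(p^{2j-2},p)$. The two choices have the same $K$ and the same Kloosterman sum $S(p^j,p^j;c)$. Since $\sigma_{-1}(p^{2j})-p^{-1}\sigma_{-1}(p^{2j-2})=1+p^{-2j}$, we get
\begin{equation}\label{Sig}
\sum_{|k-K|\le H}\Big|\Sigma_j(k)-\frac{i^k\kappa}\pi A_jJ_\kappa(K)\Big|^2\ll K^\epsilon\big(K^{13/8}+K^{4/3}H^{2/3}\big),
\end{equation}
where $A_j=(1+p^{-2j})b_N(c)S(p^j,p^j;c)$. The Kloosterman sum takes finitely many values, all non-zero. Hence $|A_j|\asymp1$.

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}
Take $H=K^{1/3}$ in \eqref{Sig}. The right side is $O(K^{13/8+\epsilon})$. By \eqref{B3}, the main term has size $\asymp K^{2/3}$ for every $k$ in the range. Hence $|\Sigma_j(k)|\gg K^{2/3}$, apart from $O(K^{13/8-4/3+\epsilon})=O(K^{7/24+\epsilon})$ weights. Now apply \eqref{DS}.
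\end{proof}

\subsection{Proof of Theorem~\ref{range}}
\begin{proof}
Since $K_{j+1}=pK_j$, it suffices in (i) to count weights of size $\asymp K=K_j$. The case $\sigma=\frac13$ follows from Theorem~\ref{main}.

Let $\frac13<\sigma<\frac12$ and $H=K^{4\sigma-1}$, and consider the weights $K-H\le k\le K-H/2$. The $O$-term in \eqref{B4}, with $x=K$, is $o(1)$. The phase $\psi_K(\kappa)$ decreases in steps of size $\asymp(H/K)^{1/2}=o(1)$, and its total change $\asymp H^{3/2}K^{-1/2}$ tends to infinity. So the cosine exceeds $\frac12$ for $\gg H$ weights. For these, the main term in \eqref{Sig} has size $\asymp K(KH)^{-1/4}=K^{1-\sigma}$. The number of them for which the error exceeds half the main term is
\[
\ll HK^\epsilon\big(K^{1/8}H^{-1/2}+(H/K)^{1/6}\big)=o(H).
\]
With \eqref{DS}, this proves (i) for $\sigma<\frac12$.

The intervals $I_j=[K/(2p),K/2]$ cover all large weights. By \eqref{DS}, both the case $\sigma=\frac12$ and part (ii) follow from the next claim: for each fixed $0<\delta<1$ and all large $j$,
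\begin{equation}\label{claim}
\#\{k\in I_j:|\Sigma_j(k)|\le\delta K^{1/2}\}\ll\delta^{1/2}K,
\end{equation}
with an implied constant independent of $\delta$. We prove it by approximating with a finite oscillating sum, as in Heath-Brown's work on the divisor problem \cite{HB2}. In the rest of this proof, any dependence of implied constants on $\delta$ or $R$ is indicated.

Let $R$ be a large integer, independent of $j$. Use Lemma~\ref{es}, \eqref{ls}, \eqref{tail1} with $Q=K^{7/8}$, and \eqref{tail2} on the dyadic blocks between $R$ and $QK^\epsilon$. For $n\in\{p^{2j},p^{2j-2}\}$ we have $Z\ll1$, and we find
\begin{equation}\label{L2}
\sum_{k\in I_j}\Big|E_n(k)-\sum_{q\le R}\frac{\cS_k[u_q]}q\Big|^2\ll K^2\big(R^{-2/3}+o(1)\big)\qquad(j\to\infty).
\end{equation}
By Lemma~\ref{poisson}, the resulting approximation to $\Sigma_j(k)$ has the form
\[
\frac{i^k\kappa}\pi\sum_{y}a_yJ_\kappa(Ky).
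\]
Here $y$ runs over the positive multiples of $1/(p\,R!)$, and the $a_y$ are real with $a_y\ll_R1/y$. By \eqref{sums} and Lemma~\ref{coef}, $a_1=A_j+O(R^{-1/3})$. We fix $R\ge\delta^{-4}$ so large that $|a_1|\ge|A_j|/2$. By \eqref{L2}, the approximation is then within $\delta K^{1/2}$ of $\Sigma_j(k)$ for all but $O(\delta^{1/2}K)$ weights in $I_j$.

The sequence $(a_y)$ depends only on $p^{2j-2}$ modulo $R!$. Treating each residue separately, we may assume that it does not depend on $j$. By \eqref{B1}, the terms with $y>y_0\geq1$ contribute $O_R(K^{1/2}y_0^{-1/2})$. We fix $y_0$ so that this is at most $\delta K^{1/2}$.

Apart from a set of measure at most $\delta$, the interval $[\frac1{2p},\frac12]$ is a finite disjoint union of closed intervals containing no $y$. Let $\mathcal U$ be one of them, and suppose that $z=\kappa/K\in\mathcal U$. By \eqref{B2} and \eqref{B4}, the terms with $y\le y_0$ add up to $i^kK^{1/2}(P(z,\phi)+o(1))$, where $\phi_y=K\psi_y(z)-\pi/4$ and
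\[
P(z,\phi)=\frac{\sqrt2\,z}{\pi^{3/2}}\sum_{z<y\le y_0}\frac{a_y\cos\phi_y}{(y^2-z^2)^{1/4}}.
\]
The analytic functions $\psi_y''(z)=(y^2-z^2)^{-1/2}$ are linearly independent, as their singularities show. So a non-trivial integral combination $\sum m_y\psi_y''$ has finitely many zeros in $\mathcal U$. On a closed subinterval free of these zeros, the second derivative test gives $\sum_k\exp(i\sum m_y\phi_y)=o(K)$. By Weyl's criterion, the points $(z,\phi)$ become equidistributed in $\mathcal U\times\prod_y\mathbb R/2\pi\mathbb Z$.

The coefficient of $\cos\phi_1$ in $P$ is $\gg1$ in absolute value. Hence, whatever the other variables are, the set of $\phi_1$ with $|P|\le4\delta$ has measure $O(\delta^{1/2})$. The set $\{|P|\le4\delta\}$ is closed, so for large $j$ it contains a proportion $O(\delta^{1/2})$ of our points. This proves \eqref{claim}.
\end{proof}

\subsection{Proof of Theorem~\ref{upper}}
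\begin{proof}
Now $K$ is any large number. Apply Lemma~\ref{trunc} with $H=K^{1/3}$ and $R=K^{2/9}$ to each of the $O(\log K)$ integers $n=p^m\le AK^2$. Outside a set of $O(K^{7/24+4\epsilon})$ weights, we have
\[
E_n(k)=\sum_{q\le R}\frac{\cS_k[u_q]}q+O(K^{2/3-\epsilon})
\]
for all these $n$. By \eqref{B1} and \eqref{B2},
\[
\frac{J_\kappa(x)}x\ll(|x-\kappa|+\kappa)^{-5/4}(|x-\kappa|+\kappa^{1/3})^{-1/4}\qquad(x>0).
\]
The right side decreases with $|x-\kappa|$. Its maximum is $O(K^{-4/3})$ and its integral is $O(K^{-1/2})$. We sum it over the multiples of $4\pi\sqrt n/q$, and Lemma~\ref{poisson} gives
\[
\cS_k[u_q]\ll\|\hat u_q\|_\infty\big(\sqrt n\,K^{-1/3}+qK^{1/2}\big).
\]
Since $K^{1/2}R^{1/2}=K^{11/18}$ and $Z\ll1$, \eqref{sums} yields $E_{p^m}(k)\ll p^{m/2}K^{-1/3}+K^{2/3-\epsilon}$. By \eqref{Cm},
\[
\sum_{1<p^m\le AK^2}\frac{|C_m(k)|}m\ll K^{-4/3}\sum_{1<p^m\le AK^2}\frac{p^{m/2}}m+K^{-1/3-\epsilon}\log K\ll\frac1{K^{1/3}\log K}.\qedhere
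\]
\end{proof}

\end{document}
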